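\documentclass[11pt,a4paper,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\D}{\mathcal D}
\newcommand{\Ein}{\mathcal E^{1,2}}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\J}{\mathbf J}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
\large\bfseries An elementary classification of the closed spacelike extremals\\[3pt]
of conformal arclength in the Einstein universe
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
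\end{center}

\begin{quote}
\small\noindent\textbf{Abstract.}
We give a short, self-contained proof of Musso's classification of the closed spacelike extremals of conformal arclength in the $(2+1)$-dimensional Einstein universe. Those with nonconstant torsion correspond, through a real-analytic period diffeomorphism, to the rational points of the domain $0<x<y$, $x+y>1$, $x^2+y^2<1$. The proof rests on two observations. The momentum of such an extremal is skew-adjoint for the $L^2$ product of the coordinate functions, which gives all the spectral restrictions at once. After one substitution, the periods become integrals whose integrands are monotone in both parameters, so that the period map can be inverted by the intermediate value theorem.
\end{quote}

\section*{Introduction}

A generic curve in a conformal space carries an invariant line element of third order, whose integral is the conformal arclength. In M\"obius geometry, the critical curves of this functional were determined in~\cite{Musso1994,MMR}, and the closed ones were classified in~\cite{MN}. Timelike curves in the Einstein universe $\Ein$ were treated in~\cite{DMN}.

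The spacelike problem was recently solved by Musso~\cite{Musso2026}. His main result concerns extremals with nonconstant periodic torsion, which depend on a sign, the helicity, and on two constants $(h,E)$. Such an extremal closes up exactly when its helicity is negative, $(h,E)$ lies in
\[
\D=\{(h,E):h>1,\ 0<E<h^2-1\},
\]
and a certain period map $\Psi:\D\to\R^2$ takes a rational value at $(h,E)$. Moreover, $\Psi$ is a real-analytic diffeomorphism onto
\[
\widetilde\D=\{(x,y):0<x<y,\ x+y>1,\ x^2+y^2<1\},
\]
so the equivalence classes of these closed extremals are labelled by $\widetilde\D\cap\Q^2$ \cite[Theorems~3.6 and~3.7]{Musso2026}. Here we prove all these statements, starting from the definition of the functional (see Theorems~\ref{thm:period} and~\ref{thm:classification}). We also recover the classification for constant torsion (Theorem~\ref{thm:constant}). The argument uses only calculus and linear algebra. It departs from~\cite{Musso2026} in two essential places.

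The first is the necessity of the conditions on the helicity and on $(h,E)$. In~\cite{Musso2026}, eigenvectors of the monodromy are computed and three cases are excluded in turn, the last by constructing a Jordan block. We note instead that the momentum acts on the coordinate functions of the curve as the operator $\partial^3+2\kappa\partial+\kappa'$, where $\kappa$ is the conformal curvature. This operator is skew-adjoint on periodic functions, as is well known from the theory of the KdV equation (cf.~\cite{Magri}). On a closed extremal the momentum is therefore diagonalizable with imaginary spectrum, and there are no cases to examine (Proposition~\ref{prop:spectral}).

The second is the study of the period map. In~\cite{Musso2026}, as in~\cite{MN}, it depends on the differentiation formulas for the elliptic integral of the third kind and on inequalities between complete elliptic integrals. The image is then found from a singular limit and an analysis of the whole boundary. We write $\Psi=(L(\alpha,k),L(\pi/2-\alpha,k))$, where $L$ is the integral of a bounded function that visibly increases with $\alpha$ and $k$ (Lemma~\ref{lem:L}). The equation $\Psi=(x,y)$ becomes one monotone equation for $k$, which yields injectivity and the image together.

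The remaining steps are short computations with a null lift of the curve. They take the place of the Pfaffian system, the regularity theory and the spectral frames of~\cite{Musso2026}, and their underlying ideas are known. Griffiths' formalism was already avoided in~\cite{MMR} for the M\"obius problem. Integration by means of a conserved infinitesimal motion is familiar from elastic curves~\cite{LS}, and we follow \cite{Musso1994,MN} in splitting a first-order equation for the lift along the eigenspaces of the momentum. The definitions, the invariants and the period map are those of~\cite{Musso2026}. That paper also studies contact integrability, a torus fibration and the geometry of the closed extremals; we neither use nor reprove those results.

Section~1 sets up the Frenet equations. Section~2 contains the Euler--Lagrange equations, the momentum and the case of constant torsion. Section~3 is devoted to the spectral restrictions, the closure condition and the period map.

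\section{Preliminaries on spacelike curves}

\subsection{The Einstein universe and the conformal line element}

Let $\R^{2,3}$ be $\R^5$ with the quadratic form $-x_1^2-x_2^2+x_3^2+x_4^2+x_5^2$. The \emph{Einstein universe} $\Ein\simeq S^1\times S^2$ is the space of its null rays $[X]=\R_{>0}X$. The group $SO(2,3)$ of all linear isometries of determinant one acts on it conformally.

A curve $\gamma=[\Gamma]$ in $\Ein$ is \emph{spacelike} if $\ip{\Gamma'}{\Gamma'}>0$. Once a parameter $t$ is chosen, exactly one lift satisfies $\ip{\Gamma'}{\Gamma'}=1$. We call it the \emph{normalized lift} and always denote it by $\Gamma$. Put $2\kappa=\ip{\Gamma''}{\Gamma''}$. Differentiation gives
\[
\ip{\Gamma}{\Gamma'}=\ip{\Gamma'}{\Gamma''}=\ip{\Gamma}{\Gamma'''}=0,\quad
\ip{\Gamma}{\Gamma''}=-1,\quad
\ip{\Gamma'}{\Gamma'''}=-2\kappa,\quad
\ip{\Gamma''}{\Gamma'''}=\kappa'.
\]
So the osculating space $\mathcal O=\operatorname{span}(\Gamma,\Gamma',\Gamma'')$ has signature $(-,+,+)$, and $\mathcal O^\perp$ is a Lorentzian plane containing
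\[
N=-(\Gamma'''+2\kappa\Gamma'+\kappa'\Gamma).
\]
Consider the quartic differential
\begin{equation}\label{eq:Q}
Q=\ip NN\,dt^4=\bigl(\ip{\Gamma'''}{\Gamma'''}-\ip{\Gamma''}{\Gamma''}^2\bigr)\,dt^4 .
\end{equation}
It is independent of the parameter. Indeed, the normalized lift of $\gamma\circ f$ is $(\Gamma\circ f)/|f'|$, whose third derivative equals $\pm f'^2\,N\circ f$ modulo $\mathcal O$.

\begin{definition}
An oriented spacelike curve is \emph{nondegenerate} if $Q$ has no zeros. We then write $Q=\eps\,ds^4$, where $\eps=\pm1$ is the \emph{helicity} and the increasing parameter $s$ is a \emph{natural parameter}. The curve is \emph{closed} if it is a periodic function of $s\in\R$. Two curves are \emph{equivalent} if they differ by an element of $SO(2,3)$ and a translation of $s$.
\end{definition}

\subsection{The Frenet equations}

From now on, curves are nondegenerate and primes refer to a natural parameter, so $\ip NN=\eps$. Let $B\in\mathcal O^\perp$ be the vector with $\ip BN=0$, $\ip BB=-\eps$ and $\eps\det(\Gamma,\Gamma',\Gamma'',N,B)<0$.

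\begin{proposition}\label{prop:frenet}
There is a function $\tau$ such that
\begin{equation}\label{eq:frenet}
\Gamma'''+2\kappa\Gamma'+\kappa'\Gamma=-N,\qquad N'=-\eps\Gamma+\tau B,\qquad B'=\tau N .
\end{equation}
Any sign $\eps$ and any smooth functions $\kappa,\tau$ on an interval arise in this way from a curve, which is unique up to the action of $SO(2,3)$.
\end{proposition}

\begin{proof}
The products of $N'$ with $\Gamma,\Gamma',\Gamma'',N$ are $0,0,\eps,0$, so $N'+\eps\Gamma$ is a multiple $\tau B$ of $B$. The vector $B'$ is orthogonal to $\mathcal O$ and to $B$, and $\ip{B'}N=\eps\tau$. This gives~\eqref{eq:frenet}.

Put $Y=-\Gamma''-\kappa\Gamma$. The frame $(\Gamma,\Gamma',Y,N,B)$ has a constant Gram matrix, with nonzero entries $\ip\Gamma Y=\ip{\Gamma'}{\Gamma'}=1$ and $\ip NN=-\ip BB=\eps$. The first equation in~\eqref{eq:frenet} reads $\Gamma''=-\kappa\Gamma-Y$, $Y'=\kappa\Gamma'+N$. Thus~\eqref{eq:frenet} is a first-order linear system for the frame, and its matrix is skew-adjoint for this Gram matrix. Hence each initial frame with the right Gram matrix and orientation produces exactly one curve with the given $\eps,\kappa,\tau$. These initial frames form one orbit of $SO(2,3)$.
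\end{proof}

The functions $\kappa$ and $\tau$ are the \emph{conformal curvature} and \emph{torsion}. Every period of $\gamma$ is a period of $\Gamma$, and hence of $\kappa$ and $\tau$.

\begin{remark}\label{rem:full}
If $\tau\not\equiv0$, then $\Gamma$ lies in no linear hyperplane. Indeed, by~\eqref{eq:frenet}, a constant vector orthogonal to $\Gamma$ is orthogonal to $\Gamma',\Gamma'',N$ and $\tau B$.
\end{remark}

\section{The variational problem}

\subsection{The Euler--Lagrange equations}

\begin{definition}
A \emph{conformal extremal} is a critical point of $\mathcal L(\gamma)=\int|Q|^{1/4}$ with respect to compactly supported variations through nondegenerate spacelike curves.
\end{definition}

\begin{proposition}\label{prop:EL}
A curve is a conformal extremal if and only if
\begin{equation}\label{eq:EL}
\kappa'+3\tau\tau'=0,\qquad \tau''+2\kappa\tau+\tau^3=0 .
\end{equation}
\end{proposition}

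\begin{proof}
Given a variation $\gamma_\lambda$, take the normalized lifts $\Gamma_\lambda$ for the fixed parameter $s$, and let $X=\partial_\lambda\Gamma_\lambda|_{\lambda=0}$. By~\eqref{eq:Q} and integration by parts,
\[
\delta\mathcal L=\frac\eps2\int\bigl(\ip{\Gamma'''}{X'''}-4\kappa\ip{\Gamma''}{X''}\bigr)ds
=-\frac\eps2\int\ip{W''}X\,ds,\qquad W=\Gamma^{(4)}+4\kappa\Gamma''.
\]
Since $\ip X\Gamma=\ip{X'}{\Gamma'}=0$, we have $X=v\Gamma'-v'\Gamma+Z$ for some function $v$ and some $Z\in\mathcal O^\perp$. The field $v\Gamma'-v'\Gamma$ comes from the reparametrizations $s\mapsto s+\lambda v(s)$, so it contributes nothing to $\delta\mathcal L$. Every compactly supported $Z$ occurs: take $\gamma_\lambda=[\Gamma+\lambda Z-\frac12\lambda^2\ip ZZ\,Y]$ for small $\lambda$, with $Y$ as above. Thus $\gamma$ is an extremal if and only if $W''\in\mathcal O$. By~\eqref{eq:frenet},
\[
W=(\eps-\kappa'')\Gamma-3\kappa'\Gamma'+2\kappa\Gamma''-\tau B .
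\]
Modulo $\mathcal O$ we have $\Gamma'''\equiv-N$, $\Gamma^{(4)}\equiv-\tau B$ and $(\tau B)''\equiv3\tau\tau'N+(\tau''+\tau^3)B$. Therefore
\[
W''\equiv\kappa'\Gamma'''+2\kappa\Gamma^{(4)}-(\tau B)''
\equiv-(\kappa'+3\tau\tau')N-(\tau''+2\kappa\tau+\tau^3)B.\qedhere
\]
\end{proof}

\subsection{The momentum and the phase curves}

For $X_1,X_2\in\R^{2,3}$, let $X_1\wedge X_2$ be the skew-adjoint map $V\mapsto\ip{X_1}VX_2-\ip{X_2}VX_1$.

\begin{definition}
The \emph{momentum} of an extremal is
\[
\J=N\wedge U-B\wedge S+\eps\,\Gamma\wedge\Gamma',\qquad
U=\Gamma''+(2\kappa+\tau^2)\Gamma,\quad S=\tau\Gamma'-\tau'\Gamma .
\]
\end{definition}

This is $-\eps$ times the momentum of~\cite{Musso2026}.

\begin{lemma}\label{lem:momentum}
The momentum is constant, and
\begin{equation}\label{eq:J}
\begin{gathered}
\J\Gamma=N,\qquad \J N=\eps U,\qquad \J B=\eps S,\\
\J\Gamma'=-\eps\Gamma+\tau B,\qquad \J\Gamma''=-\eps\Gamma'+\tau^2N+\tau'B.
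\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Equations \eqref{eq:frenet} and \eqref{eq:EL} give $U'=-N+\tau S$ and $S'=\tau U$. Since $\Gamma\wedge\Gamma''=\Gamma\wedge U$,
\[
\J'=(-\eps\Gamma+\tau B)\wedge U+\tau N\wedge S-\tau N\wedge S-\tau B\wedge U+\eps\,\Gamma\wedge U=0 .
\]
The first line of~\eqref{eq:J} is read off from the definition. The second follows by differentiating $\J\Gamma=N$ twice.
\end{proof}

The system~\eqref{eq:EL} says that $h=\kappa+\frac32\tau^2$ is constant and that $\tau''=2\tau^3-2h\tau$. Hence
\begin{equation}\label{eq:energy}
\tau'^2=\tau^4-2h\tau^2+E
\end{equation}
for a constant $E$. We call $(h,E)$ the \emph{parameters} of the extremal.

\begin{proposition}\label{prop:phase}
The equivalence classes of extremals with nonconstant periodic torsion correspond bijectively to the triples $(\eps,h,E)$ with $h>0$ and $0<E<h^2$. The torsion oscillates between $-\sqrt{e_-}$ and $\sqrt{e_-}$, where $e_\pm=h\pm\sqrt{h^2-E}$.
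\end{proposition}

\begin{proof}
The extreme values of a nonconstant periodic $\tau$ are roots of the quartic in~\eqref{eq:energy}. They are simple, since a multiple root is an equilibrium, and the quartic is positive between them. Being positive at $\pm\infty$ as well, the quartic has a further root on each side. Its roots are therefore $\pm\sqrt{e_-},\pm\sqrt{e_+}$ with $0<e_-<e_+$, which means $h>0$ and $0<E<h^2$, and $\tau$ moves between the middle two.

Conversely, for such $(h,E)$ the part $\tau^2\le e_-$ of the curve~\eqref{eq:energy} in the $(\tau,\tau')$-plane is an oval without equilibria. So it is a single periodic orbit of $\tau''=2\tau^3-2h\tau$. This determines $\tau$ and $\kappa$ up to a translation of $s$, and Propositions~\ref{prop:frenet} and~\ref{prop:EL} apply.
\end{proof}

\subsection{Closed extremals with constant torsion}

\begin{theorem}[{\cite[Theorem~2.8]{Musso2026}}]\label{thm:constant}
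The closed extremals with constant torsion are those with $\eps=-1$, $\tau=0$ and $2\kappa=m/n+n/m$, where $0<m<n$ are coprime integers. Each is equivalent to a simple closed curve of class $(m,n)$ on the torus $x_5=0$.
\end{theorem}

\begin{proof}
By~\eqref{eq:EL}, $\kappa$ is constant and $\tau(2\kappa+\tau^2)=0$. By~\eqref{eq:frenet}, the components of $\Gamma'$ solve the linear equation with characteristic polynomial $(z^2-\tau^2)(z^2+2\kappa)-\eps$. They span its solution space, because $\Gamma',\dots,\Gamma^{(4)}$ have the same span as the independent vectors $\Gamma',\Gamma'',N,\eps\Gamma-\tau B$. If $\gamma$ is closed, all solutions have a common period. The polynomial is then $(z^2+\omega_1^2)(z^2+\omega_2^2)$, with $0<\omega_1<\omega_2$ and $\omega_1/\omega_2=m/n$. Thus $2\kappa-\tau^2=\omega_1^2+\omega_2^2>0$, which forces $\tau=0$. It follows that $-\eps=\omega_1^2\omega_2^2=1$, so $\omega_1^2=m/n$ and $\omega_2^2=n/m$.

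Conversely, for these $\omega_1,\omega_2$ consider
\[
\Gamma=(\omega_2^2-\omega_1^2)^{-1/2}(\cos\omega_1s,\sin\omega_1s,\cos\omega_2s,\sin\omega_2s,0).
\]
This is a normalized lift with $2\kappa=\omega_1^2+\omega_2^2$ and, by~\eqref{eq:Q}, $Q=-ds^4$. Its vector $B$ is constant, so $\tau=0$. It represents a simple closed curve of class $(m,n)$, and Proposition~\ref{prop:frenet} gives uniqueness.
\end{proof}

\section{Closed extremals with nonconstant torsion}

In this section, $\gamma$ is an extremal whose torsion is nonconstant and has least period $T$. By Proposition~\ref{prop:phase}, we may assume that $\tau(0)=0$ and $\tau'(0)=\sqrt E$.

\subsection{The spectrum of the momentum}

\begin{lemma}\label{lem:p}
The polynomial $p(z)=z^4-2\eps hz^2+E-\eps$ divides the minimal polynomial of $\J$.
\end{lemma}

\begin{proof}
At $s=0$ we have $\kappa=h$, and \eqref{eq:J} gives
\[
\J\Gamma=N,\quad \J^2\Gamma=\eps(\Gamma''+2h\Gamma),\quad
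\J\Gamma''=-\eps\Gamma'+\sqrt E\,B,\quad \J^2\Gamma''=(1-\eps E)\Gamma .
\]
Hence, at this point, $\Gamma,\J\Gamma,\J^2\Gamma,\J^3\Gamma$ are independent and $p(\J)\Gamma=0$.
\end{proof}

\begin{proposition}\label{prop:spectral}
If $\gamma$ is closed, then $\eps=-1$ and $(h,E)\in\D$.
\end{proposition}

\begin{proof}
For $V\in\R^{2,3}$, put $\psi_V=\ip\Gamma V$. By Remark~\ref{rem:full}, integration over a period of $\gamma$ defines a positive definite scalar product
\[
(V_1,V_2)=\oint\psi_{V_1}\psi_{V_2}\,ds .
\]
Write $\psi=\psi_V$. Then $\psi_{\J V}=-\ip{\J\Gamma}V=-\ip NV=\psi'''+2\kappa\psi'+\kappa'\psi$, and so
\[
(V,\J V)=\oint\bigl(\psi\psi''-\tfrac12\psi'^2+\kappa\psi^2\bigr)'\,ds=0 .
\]
Thus $\J$ is skew-adjoint for a Euclidean product, and its minimal polynomial has simple roots on the imaginary axis. By Lemma~\ref{lem:p}, $p(z)=(z^2+\omega^2)(z^2+\nu^2)$ with $0<\nu<\omega$. Since $h>0$, the equality $\omega^2+\nu^2=-2\eps h$ gives $\eps=-1$. Then $4(h^2-E-1)=(\omega^2-\nu^2)^2>0$. As $h$ and $E$ are positive, $(h,E)\in\D$.
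\end{proof}

\subsection{Integration and the closure condition}

Assume from now on that $\eps=-1$ and $(h,E)\in\D$, whether or not $\gamma$ is closed. The roots of $p$ are $\pm i\omega,\pm i\nu$, where
\[
\omega=\bigl(h+\sqrt{h^2-E-1}\bigr)^{1/2},\qquad \nu=\bigl(h-\sqrt{h^2-E-1}\bigr)^{1/2}.
\]
A skew-adjoint map in odd dimension is singular, so $\J$ has the five simple eigenvalues $0,\pm i\omega,\pm i\nu$. For $a\in\{\omega,\nu\}$, the equation $p(ia)=0$ can be written
\begin{equation}\label{eq:a}
(a^2-e_-)(e_+-a^2)=1 .
\end{equation}
In particular, $\tau^2\le e_-<a^2<e_+$.

\begin{definition}
The \emph{period map} is $\Psi=(\Psi_\omega,\Psi_\nu):\D\to\R^2$, where
\[
\Psi_a=\frac1{2\pi}\int_0^T\frac{a\,ds}{a^2-\tau^2},\qquad a=\omega,\nu .
\]
\end{definition}

The substitution $\tau=\sqrt{e_-}\sin\vartheta$ turns $\Psi_\omega,\Psi_\nu$ into the complete elliptic integrals $\Psi_1,\Psi_2$ that define the period map in~\cite{Musso2026}.

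\begin{proposition}\label{prop:closing}
There are vectors $V_0\in\ker\J$ and $V_a\in\ker(\J-ia)\subset\mathbb C^5$, all nonzero, such that
\begin{equation}\label{eq:explicit}
\Gamma=\tau V_0+\sum_{a=\omega,\nu}\sqrt{a^2-\tau^2}\,\operatorname{Re}\bigl(e^{i\theta_a}V_a\bigr),
\qquad \theta_a(s)=-\int_0^s\frac{a\,d\sigma}{a^2-\tau(\sigma)^2}.
\end{equation}
The extremal is closed if and only if $\Psi(h,E)\in\Q^2$.
\end{proposition}

\begin{proof}
By~\eqref{eq:J}, $\J^2\Gamma'=\J(\Gamma+\tau B)=\J\Gamma-\tau S$, that is,
\[
(\J^2+\tau^2)\Gamma'=(\J+\tau\tau')\Gamma .
\]
The component $\Gamma_a$ of $\Gamma$ in $\ker(\J-ia)$ therefore satisfies $(\tau^2-a^2)\Gamma_a'=(ia+\tau\tau')\Gamma_a$. So it is a constant vector times $\sqrt{a^2-\tau^2}\,e^{i\theta_a}$. Since $S=-\J B$ lies in the image of $\J$, the component $\Gamma_0$ in $\ker\J$ satisfies $\tau\Gamma_0'=\tau'\Gamma_0$. The zeros of $\tau$ are simple, so $\Gamma_0$ vanishes at them, and $\Gamma_0/\tau$ is smooth and constant. This proves~\eqref{eq:explicit}. The three vectors are nonzero by Remark~\ref{rem:full}.

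A period of $\gamma$ is a period of $\tau$, so it has the form $nT$ with $n$ a positive integer. As $\theta_a(s+nT)=\theta_a(s)-2\pi n\Psi_a$, the number $nT$ is a period of all the components of $\Gamma$ exactly when $n\Psi_\omega$ and $n\Psi_\nu$ are integers.
\end{proof}

\subsection{The period map and the classification}

For $0<\alpha<\pi/2$ and $0\le k\le1$, define
\begin{equation}\label{eq:L}
L(\alpha,k)=\frac2\pi\int_0^{\pi/2}\sqrt{\frac w{1+w}}\;d\phi,\qquad
w=\tan^2\alpha\,\cos^2\phi+\frac{k^2\sin^2\alpha}{1-k^2\sin^2\alpha}\,\sin^2\phi .
\end{equation}
The function $L$ is continuous. It is strictly increasing in each variable, because $w$ is so for $0<\phi<\pi/2$. For $0<k<1$ we have $w>0$ on the whole interval of integration, so there $L$ is real analytic, with $\partial_\alpha L>0$ and $\partial_kL>0$. At the ends of the range of $k$,
\begin{equation}\label{eq:ends}
L(\alpha,0)=\frac2\pi\int_0^{\pi/2}\frac{\sin\alpha\cos\phi\,d\phi}{\sqrt{1-\sin^2\alpha\sin^2\phi}}=\frac{2\alpha}\pi,
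\qquad L(\alpha,1)=\sin\alpha .
\end{equation}

On $\D$ we use the coordinates $(\alpha,k)\in(0,\pi/4)\times(0,1)$ given by
\[
\sin2\alpha=\frac2{e_+-e_-}=\frac1{\sqrt{h^2-E}},\qquad k^2=1-\frac{e_-}{e_+}.
\]
They define a real-analytic diffeomorphism of $\D$ onto this rectangle. Its inverse is given by $e_+=2/(k^2\sin2\alpha)$, $e_-=(1-k^2)e_+$, $h=(e_++e_-)/2$, $E=e_+e_-$.

\begin{lemma}\label{lem:L}
In these coordinates, $\Psi=\bigl(L(\alpha,k),\,L(\pi/2-\alpha,k)\bigr)$.
\end{lemma}

\begin{proof}
Fix $a\in\{\omega,\nu\}$. By the symmetries of~\eqref{eq:energy}, the four quarters of a period contribute equally to $\Psi_a$. In the first quarter, $u=\tau^2$ increases from $0$ to $e_-$, and
\[
2\,ds=\frac{du}{\sqrt{u(e_--u)(e_+-u)}} .
\]
Meanwhile $v=1/(a^2-u)$ increases from $v_0=1/a^2$ to $v_1=1/(a^2-e_-)$. Substitute
\[
v=v_1\cos^2\phi+v_0\sin^2\phi,
\]
so that $\phi$ decreases from $\pi/2$ to $0$. From $dv=v^2du$, $v-v_0=uvv_0$ and $v_1-v=(e_--u)vv_1$ we get
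\[
-2\,d\phi=\frac{dv}{\sqrt{(v-v_0)(v_1-v)}}=\frac{a\sqrt{a^2-e_-}\;du}{(a^2-u)\sqrt{u(e_--u)}} .
\]
Together with~\eqref{eq:a}, this gives
\[
\frac{a\,ds}{a^2-u}=-\sqrt{\frac{e_+-a^2}{e_+-u}}\;d\phi=-\sqrt{\frac w{1+w}}\;d\phi,
\qquad\text{where } w=(e_+-a^2)v .
\]
Define $\alpha_a\in(0,\pi/2)$ by $\sin^2\alpha_a=(e_+-a^2)/(e_+-e_-)$. Then $k^2\sin^2\alpha_a=1-a^2/e_+$, and
\[
(e_+-a^2)v_1=\tan^2\alpha_a,\qquad (e_+-a^2)v_0=\frac{k^2\sin^2\alpha_a}{1-k^2\sin^2\alpha_a}.
\]
Hence $\Psi_a=L(\alpha_a,k)$. Finally, \eqref{eq:a} says that $\sin2\alpha_a=\sin2\alpha$. Since $\alpha_\omega<\alpha_\nu$, we have $\alpha_\omega=\alpha$ and $\alpha_\nu=\pi/2-\alpha$.
\end{proof}

\begin{theorem}[{\cite[Theorem~3.6]{Musso2026}}]\label{thm:period}
The map $\Psi$ is a real-analytic diffeomorphism from $\D$ onto $\widetilde\D$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:L}, $\Psi$ is real analytic, and the entries of its Jacobian matrix with respect to $(\alpha,k)$ have the signs $\left(\begin{smallmatrix}+&+\\-&+\end{smallmatrix}\right)$. The determinant is positive, so it suffices to show that $\Psi$ is a bijection onto $\widetilde\D$.

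By~\eqref{eq:ends}, $2\alpha/\pi\le L(\alpha,k)\le\sin\alpha$. Thus, for each $k\in[0,1]$, the function $L(\cdot,k)$ is an increasing bijection from $(0,\pi/2)$ onto $(0,1)$. Let $A(\cdot,k)$ be its inverse. For fixed $x$, the function $k\mapsto A(x,k)$ decreases strictly from $A(x,0)=\pi x/2$ to $A(x,1)=\arcsin x$. It is continuous, since its graph is the closed subset $\{L=x\}$ of a compact rectangle.

Both $\Psi(\D)$ and $\widetilde\D$ lie in the triangle $0<x<y<1$. For a point of this triangle, the equation $\Psi=(x,y)$ is equivalent to
\[
A(x,k)+A(y,k)=\frac\pi2,\qquad \alpha=A(x,k),
\]
and these conditions imply $\alpha<\pi/4$ because $x<y$. The left side of the first equation is continuous and strictly decreasing in $k$. So there is at most one solution $k\in(0,1)$, and there is one if and only if
\[
\arcsin x+\arcsin y<\frac\pi2<\frac\pi2\,(x+y).
\]
These inequalities say that $x^2+y^2<1$ and $x+y>1$.
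\end{proof}

\begin{theorem}[{\cite[Theorem~3.7]{Musso2026}}]\label{thm:classification}
The assignment $\gamma\mapsto\Psi(h,E)$ induces a bijection from the set of equivalence classes of closed conformal extremals with nonconstant torsion onto $\widetilde\D\cap\Q^2$.
\end{theorem}

\begin{proof}
A closed extremal has periodic torsion. By Propositions~\ref{prop:phase}, \ref{prop:spectral} and~\ref{prop:closing}, the classes in question correspond bijectively to the triples $(-1,h,E)$ with $(h,E)\in\D$ and $\Psi(h,E)\in\Q^2$. Now apply Theorem~\ref{thm:period}.
\end{proof}

\begin{remark}
The coordinates used in~\cite{Musso2026} are $m=1-k^2$ and $q=\sin2\alpha$, and the signs of the partial derivatives of $\Psi$ were found there by explicit differentiation. Formula~\eqref{eq:L} explains these signs geometrically. Consider the spherical ellipse with angular semiaxes $\alpha$ and $\arcsin(k\sin\alpha)$. Central projection shows that its support function $\rho$ satisfies $\tan^2\rho=w$. By the spherical Cauchy--Crofton formula (cf.~\cite{Santalo}), its perimeter is $\int_0^{2\pi}\sin\rho\,d\phi=2\pi L(\alpha,k)$. The periods are thus normalized perimeters of two spherical ellipses with complementary major semiaxes. The boundary arc $x^2+y^2=1$ of $\widetilde\D$ corresponds to circles, and the side $x+y=1$ to ellipses flattened to segments. The link between spherical ellipses and elliptic integrals of the third kind is classical (see~\cite{Booth}). The proofs above do not use this interpretation.
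\end{remark}

{\small
\begin{thebibliography}{9}

\bibitem{Booth}
J.~Booth, \emph{Researches on the geometrical properties of elliptic integrals}, Philos. Trans. Roy. Soc. London \textbf{142} (1852).

\bibitem{DMN}
A.~Dzhalilov, E.~Musso and L.~Nicolodi, \emph{Conformal geometry of timelike curves in the $(1+2)$-Einstein universe}, Nonlinear Anal. \textbf{143} (2016), 224--255; arXiv:1603.01035.

\bibitem{LS}
J.~Langer and D.~A.~Singer, \emph{Knotted elastic curves in $\R^3$}, J. London Math. Soc. (2) \textbf{30} (1984), 512--520.

\bibitem{MMR}
M.~Magliaro, L.~Mari and M.~Rigoli, \emph{On the geometry of curves and conformal geodesics in the M\"obius space}, Ann. Global Anal. Geom. \textbf{40} (2011), 133--165; arXiv:1003.5776.

\bibitem{Magri}
F.~Magri, \emph{A simple model of the integrable Hamiltonian equation}, J. Math. Phys. \textbf{19} (1978), 1156--1162.

\bibitem{Musso1994}
E.~Musso, \emph{The conformal arclength functional}, Math. Nachr. \textbf{165} (1994), 107--131.

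\bibitem{Musso2026}
E.~Musso, \emph{Integrability and closed spacelike extremals of conformal arclength in the $(2+1)$-dimensional Einstein universe}, arXiv:2611.34354 (2026).

\bibitem{MN}
E.~Musso and L.~Nicolodi, \emph{Quantization of the conformal arclength functional on space curves}, Comm. Anal. Geom. \textbf{25} (2017), 209--242; arXiv:1501.04101.

\bibitem{Santalo}
L.~A.~Santal\'o, \emph{Integral Geometry and Geometric Probability}, 2nd ed., Cambridge University Press, 2004.

\end{thebibliography}
}

\end{document}
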